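\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{con}[theo]{Conjecture}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{fact}[theo]{Fact}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Lagrangian densities of $3$-uniform linear hypergraphs and Tur\'an numbers of their extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lagrangian density $\pi_\lambda(F)$ of an $r$-uniform hypergraph $F$ is the supremum of $r!\lambda(G)$ over all $F$-free $G$, where $\lambda(G)$ is the Lagrangian of $G$. If $F$ has $n$ vertices, then $\pi_\lambda(F)\ge r!\lambda(K_{n-1}^r)$, and $F$ is called perfect when equality holds. Wu and Peng proved that the $3$-uniform linear paths of lengths $3$ and $4$ are perfect. We prove this for every length. We also prove that every sufficiently large $3$-uniform linear hypergraph is perfect, which is the case $r=3$ of a conjecture of Yan and Peng. In particular, every large Steiner triple system on $n$ points has Tur\'an density $(n-2)(n-3)/(n-1)^2$. For every $r\ge3$ we show that maximum degree at most $c_rn$ implies perfection, which is best possible apart from the value of $c_r$. We then determine the Tur\'an numbers of the extensions of those hypergraphs in these classes that have a pendant edge.
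\end{abstract}

\section{Introduction}

We call an $r$-uniform hypergraph $G$ an {\em $r$-graph}, identify it with its edge set, and write $e(G)$ for its number of edges. The complete $r$-graph on $m$ vertices is $K_m^r$. An $r$-graph is {\em linear} if no two edges share two vertices, and it {\em covers pairs} if any two vertices lie in a common edge. The {\em extension} $H^F$ of $F$ is obtained by placing each uncovered pair of $F$ in a new edge, whose other $r-2$ vertices are new and lie in no other edge. The {\em Tur\'an number} $ex(N,F)$ is the largest size of an $F$-free $r$-graph on $N$ vertices, and the {\em Tur\'an density} is $\pi(F)=\lim_N ex(N,F)/\binom Nr$.

For a vector $\vec x$ indexed by $V(G)$, put $\lambda(G,\vec x)=\sum_{e\in G}\prod_{v\in e}x_v$. The {\em Lagrangian} $\lambda(G)$ is the maximum of $\lambda(G,\vec x)$ over all probability vectors. A maximizer is an {\em optimum weight vector}. Lagrangians of graphs were determined by Motzkin and Straus.

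\begin{theo}[\cite{MS}]\label{MS}
A graph with clique number $k$ has Lagrangian $\frac12(1-\frac1k)$.
\end{theo}

The {\em Lagrangian density} of $F$ is $\pi_\lambda(F)=\sup\{r!\lambda(G): G\text{ is $F$-free}\}$. It is tied to the Tur\'an problem as follows.

\begin{prop}[\cite{S87,P}]\label{transfer}
$\pi(H^F)=\pi_\lambda(F)$ for every $r$-graph $F$.
\end{prop}

An $r$-graph $F$ on $n$ vertices is {\em perfect} if $\pi_\lambda(F)=r!\lambda(K_{n-1}^r)$. All graphs are perfect by Theorem \ref{MS}. Sidorenko \cite{S89} found the first infinite family of perfect hypergraphs, namely enlargements of certain trees. Hefetz and Keevash \cite{HK} and Jiang, Peng and Wu \cite{JPW} showed that $3$-uniform matchings are perfect. Let $P_t$ be the $3$-uniform linear path with $t$ edges and $2t+1$ vertices. Wu and Peng \cite{WP} proved that $P_3$ and $P_4$ are perfect and left longer paths open. Yan and Peng showed that the linear triangle is perfect \cite{YP1}, and that a perfect $3$-graph stays perfect when a disjoint copy of $\{123,124,\dots,12k\}$ is added \cite{YP2}. On the other hand, the $r$-uniform matching of size two is not perfect for $r\ge4$ \cite{NWY}, and neither is the $4$-uniform matching of size three \cite{Wu}. The main conjecture on the subject is the following.

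\begin{con}[Yan and Peng \cite{YP1}]\label{conj}
For each $r\ge3$, all linear $r$-graphs with sufficiently many vertices are perfect.
\end{con}

In this paper we show that the following hypergraphs are perfect.
\begin{itemize}
\item $P_t$, for every $t$ (Theorem \ref{paths}).
\item Every $r$-graph on $n$ vertices with maximum degree at most $c_rn$, where $c_r>0$ depends only on $r$ (Theorem \ref{degree}). This includes long linear paths, long linear cycles and large matchings of every uniformity.
\item Every sufficiently large linear $3$-graph (Theorem \ref{main}). Thus Conjecture \ref{conj} holds for $r=3$.
\end{itemize}
For $r\ge4$ we do not settle the conjecture when the maximum degree exceeds $c_rn$.

We do not use the left-compression of \cite{WP}. For paths we study the link of a heaviest vertex, following Sidorenko \cite{S89}, and delete that vertex, as in \cite{YP2}. For the other two results we sample vertices according to an optimum weight vector and pack $F$ with the hypergraph of missing edges. The packing problem for $r=3$ is a conflict-free matching problem in the sense of Delcourt and Postle \cite{DP} and Glock, Joos, Kim, K\"uhn and Lichev \cite{GJKKL}. As in \cite{DP,JMS}, we complete an almost perfect matching from a reserve. Those theorems require polynomially small codegrees, whereas ours may be linear, so we give a direct proof.

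Section 2 collects properties of the Lagrangian function. Sections 3, 4 and 5 prove the three results, and Section 6 applies them to Tur\'an numbers. The standard probabilistic inequalities that we use can be found in \cite{AS}.

\section{Some properties of the Lagrangian function}

An $r$-graph is {\em dense} if every subgraph with fewer vertices has a smaller Lagrangian. Every $r$-graph with an edge has a dense subgraph with the same Lagrangian.

\begin{fact}[\cite{FR}]\label{FR}
Let $G$ be dense, with optimum weight vector $\vec x$. Then $G$ covers pairs, and $x_v>0$ and $\partial\lambda(G,\vec x)/\partial x_v=r\lambda(G)$ for every vertex $v$.
\end{fact}

For such $G$ we put $q=1-r!\lambda(G)$. A {\em random vertex} is one drawn according to $\vec x$, and different random vertices are independent. Fact \ref{FR} says that, for every $v$,
\begin{equation}\label{link}
\Pr[\,v\text{ and $r-1$ random vertices do not form an edge}\,]=q.
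\end{equation}
In particular $x_v\le q$. For $r=3$, put $h(u,v)=\sum_{w:\,uvw\in G}x_w$, so that $h(v,v)=0$.

\begin{lemma}\label{metric}
If $G$ is a dense $3$-graph, then $\sqrt h$ satisfies the triangle inequality.
\end{lemma}
\begin{proof}
The Hessian of $\lambda(G,\cdot)$ at $\vec x$ is the matrix $h$. Since $\vec x$ is an interior maximum, $y^Thy\le0$ whenever $\sum y_v=0$. For distinct $u,v,w$, let $a=\sqrt{h(v,w)}$ and $b=\sqrt{h(u,w)}$, which are positive. Taking $(y_u,y_v,y_w)=(a,b,-a-b)$ gives $ab\,h(u,v)\le ab(a+b)^2$.
\end{proof}

Call an $r$-graph $F$ on $n$ vertices {\em strongly perfect} if, for some $\epsilon>0$, every dense $G$ with at least $n$ vertices and $r!\lambda(G)\ge r!\lambda(K_{n-1}^r)-\epsilon$ contains $F$. The uniform vector is the only optimum for $K_m^r$, so every proper subgraph of $K_m^r$ has a smaller Lagrangian. Passing to a dense subgraph therefore gives the following.

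\begin{fact}\label{strong}
If $F$ is strongly perfect and has $n$ vertices, then $F$ is perfect. Moreover, there is $\epsilon'>0$ such that $\lambda(G)\le\lambda(K_{n-1}^r)-\epsilon'$ for every $G$ that contains neither $F$ nor $K_{n-1}^r$.
\end{fact}

\section{The Lagrangian density of $P_t$}

\begin{theo}\label{paths}
For every $t\ge1$, the path $P_t$ is strongly perfect. In particular, $\pi_\lambda(P_t)=3!\lambda(K_{2t}^3)$.
\end{theo}
\begin{proof}
We use induction on $t$. The case $t=1$ is trivial, and every dense $3$-graph on at least five vertices contains $P_2$ \cite[Lemma 3.1]{WP}. Let $t\ge3$, and put
\[
m=2t,\qquad k=m-3,\qquad p=6\lambda(K_m^3)=\frac km+\frac2{m^2}.
\]
Suppose that $G$ is dense and $P_t$-free, has more than $m$ vertices, and satisfies $\mu:=6\lambda(G)\ge p-\epsilon$, where $\epsilon$ is small. Let $1$ be a vertex of maximum weight $z$, and let $L=\{ab:1ab\in G\}$ be its link. By Fact \ref{FR}, $\mu=2\lambda(L,\vec x)\le(1-z)^2$, so $z<2/m$. Call a vertex of $G-1$ {\em low} if its degree in $L$ is at most $k$.

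\medskip\noindent{\em Claim 1. The low vertices have total weight less than $2/m$.}

Otherwise write $\vec x=y+y'$ on $G-1$, where $y,y'\ge0$ and $y$ has total weight $2/m$ on low vertices. Let $Q$ be the adjacency matrix of $L$. Then
\begin{align*}
\mu&=y'^TQy'+y^TQ(y'+\vec x)\le\Big(1-z-\frac2m\Big)^2-\|y'\|_2^2+\frac2m\big(\sqrt k\,\|y'\|_2+kz\big)\\
&\le\Big(1-z-\frac2m\Big)^2+\frac k{m^2}+\frac{2kz}m=\frac km+\Big(z-\frac1m\Big)^2\le p-\frac1{m^2},
\end{align*}
a contradiction.

\medskip\noindent{\em Claim 2. For every set $A$ of $k$ vertices of $G-1$, the graph $L-A$ has at least two edges.}

Suppose that $L-A$ has no edge other than possibly $ww'$. Then $L$ is $K_m^2$-free, so $\mu\le(1-z)^2\frac{m-2}{m-1}$ by Theorem \ref{MS}. Thus $z\le1/m+o(1)$ as $\epsilon\to0$. Let $\tau\le kz$ be the weight of $A$. Then
\[
\mu\le2\tau(1-z)-\tau^2-\frac{\tau^2}k+2x_wx_{w'}\le\frac km-\frac mk\Big(\tau-\frac km\Big)^2+2x_wx_{w'}.
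\]
Hence $\tau=k/m+o(1)$, and each of $x_w,x_{w'},z$ is $1/m+o(1)$. So the $m$ vertices of $A\cup\{1,w,w'\}$ carry weight $1-o(1)$, and for small $\epsilon$ they must span $K_m^3$. Some edge contains both a vertex of this clique and a vertex outside it. That edge extends inside the clique to a copy of $P_t$, a contradiction.

\medskip
Let $\ell=2$ if $t=3$, and $\ell=3$ otherwise. Split the low vertices into $\ell$ classes, and obtain $G'$ from $G-1$ by deleting the edges with two vertices in one class. By Claim 1, a random split lowers $6\lambda(\cdot,\vec x)$ by at most $3(2/m)^2s/\ell$ on average, where $s=1-z$. Also $6\lambda(G-1,\vec x)=\mu(1-3z)$ by Fact \ref{FR}. So for some split,
\[
6\lambda(G')\ge\frac{(3s-2)\mu}{s^3}-\frac{12}{\ell m^2s^2}\ge3-\frac2{\sqrt\mu}-\frac{12}{\ell m^2\mu},
\]
because the middle expression increases with $s\in[\sqrt\mu,1]$. We have $2/\sqrt p<\frac m{m-1}+\frac m{m-2}$. Hence, for small $\epsilon$,
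\[
6\lambda(G')>1-\frac{3m-4+12/\ell}{(m-1)(m-2)}\ge1-\frac{3m-14}{(m-4)^2}=6\lambda(K_{m-4}^3).
\]
The second inequality is an equality for $m=6$, and reduces to $m^2\ge28$ for $\ell=3$.

A dense subgraph of $G'$ with the same Lagrangian therefore has at least $k$ vertices. By induction it contains a copy of $P_{t-2}$, on a set $A$ of $k$ vertices. Since this subgraph covers pairs, $A$ contains at most $\ell$ low vertices. The end edges of the path contain $\ell+1$ vertices of degree one, so one of these, $v$, is not low. Then $v$ has at least two neighbours in $L$ outside $A$. By Claim 2, one of them, $w$, is avoided by an edge $w'w''$ of $L-A$. Adding $vw1$ and $1w'w''$ to the path gives $P_t$, a contradiction.
\end{proof}

\section{The Lagrangian densities of $r$-graphs with small degrees}

Let $F$ and $B$ be $r$-graphs on $V$ and $U$, with $|V|=n$. We call the elements of $V$ {\em rows}, those of $U$ {\em columns}, and those of $V\times U$ {\em cells}. A {\em conflict} is a set of $r$ cells whose rows form an edge of $F$ and whose columns form an edge of $B$. A {\em packing} is a set of cells in distinct rows and distinct columns that contains no conflict. It is {\em full} if it covers every row. When $B$ is the complement of $G[U]$, a full packing gives a copy of $F$ in $G$.

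We use the local lemma for random bijections in the following form.

\begin{lemma}[Lu and Sz\'ekely \cite{LS}]\label{LLL}
Let $\phi$ be a uniformly random bijection between a set of rows and a set of columns. Let $\mathcal A$ be a family of sets, each consisting of at most $r$ cells in distinct rows and columns. Suppose that, for each row and each column, the sum of $\Pr[A\subseteq\phi]$ over the $A\in\mathcal A$ meeting it is at most $1/(8r)$. Then some bijection contains no member of $\mathcal A$.
\end{lemma}

\begin{theo}\label{degree}
For each $r\ge3$ there is $c_r>0$ such that every $r$-graph $F$ on $n\ge r$ vertices with maximum degree at most $c_rn$ is strongly perfect.
\end{theo}
\begin{proof}
We may assume that $F$ has an edge, so that $n\ge1/c_r$ is large. Put $m=n-1$ and $R=\binom r2$. Since $1-r!\lambda(K_m^r)<R/m$, it suffices to find $F$ in a dense $G$ with at least $n$ vertices and $q\le R/m$. Implicit constants depend only on $r$. We first find a set $U$ of $n$ vertices such that the complement $B$ of $G[U]$ has maximum degree $O(n^{r-2})$.

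Let $S=\sum x_v^2$, and let $\mu$ be the probability that $r$ random vertices are distinct and do not form an edge. As $x_v\le R/m$, inclusion--exclusion gives $RS+\mu\le R/m+O(m^{-2})$. Call $v$ {\em small} if $x_v<1/(16m)$. Let $b$ be the weight of the small vertices and let $k$ be the number of other vertices. Then $kS\ge1-2b$.

Fix a large constant $C$. If $k\ge n-C$, take any $n$ vertices of which at most $C$ are small. By (\ref{link}), all degrees in $B$ are at most $q(16m)^{r-1}+Cn^{r-2}$.

If $k<n-C$, the two inequalities above give $n-k\le2bm+O(1)$. Hence $C<n-k\le4bm$, and $\mu=O(b/m)$. Select each vertex independently with probability $\min\{1,16mx_v\}$. On average we select $k+16bm$ vertices, and they span $O(bm^{r-1})$ missing edges. Delete the vertices that lie in more than $C'n^{r-2}$ of these. For a large constant $C'$ this deletes at most $bm$ vertices on average, so in some outcome at least $n$ remain.

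Each row and each column now meets $O(c_rn^r)$ conflicts, and a random bijection $V\to U$ contains a given conflict with probability $O(n^{-r})$. So Lemma \ref{LLL} applies when $c_r$ is small.
\end{proof}

\section{The Lagrangian densities of large linear $3$-graphs}

In this section $F$ is a linear $3$-graph on $V$, and $n=|V|$ is large in terms of all constants. We write $a\ll b$ when $a$ is sufficiently small in terms of $b$ and the constants chosen before it. Degrees and codegrees of columns refer to $B$, and a {\em non-edge} is a $3$-subset of $U$ that is not in $B$. Put $c=10^{-4}$ and $c_1=c/200$.

\subsection{Completing a packing}

\begin{lemma}\label{complete}
Let $M$ be a packing with $|M|\le n/2$, and let $W$ be a set of $n-|M|$ unused columns of degree at most $cn$. Suppose that each uncovered row $v$ meets at most $cn$ conflicts made of two cells of $M$ and a cell of $\{v\}\times W$. Then $M$ extends to a full packing.
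\end{lemma}
\begin{proof}
Take a random bijection from the uncovered rows to $W$. A conflict that needs $i$ new cells appears with probability at most $(3/n)^i$. An edge of $B$ with $i$ columns in $W$ gives at most $n^{i-1}$ such conflicts, so the sum in Lemma \ref{LLL} is at most $27c$ for each column. At most $cn^2$ edges of $B$ meet $W$. Each gives at most $2$ conflicts with a new cell in a given row if $i=2$, and at most $3n$ if $i=3$. So the sum is at most $3c+81c<1/24$ for each row.
\end{proof}

The next lemma keeps all rows under control at once. Its proof is a barrier potential argument in the style of \cite{BSS}.

\begin{lemma}\label{barrier}
Let $\kappa\vartheta\le\sigma^2/8$, and let $n$ counters start at $0$. At each step we are offered a random vector in $[0,\vartheta]^n$, which may depend on our earlier choices and whose coordinates have mean at most $\kappa/n$. We choose one of its outcomes and add it to the counters. Then we can choose so that, for every $j$, all counters are below $\sigma+6\kappa j/n$ after $j$ steps.
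\end{lemma}
\begin{proof}
Let $s_v$ be $\sigma+6\kappa j/n$ minus the value of counter $v$. We keep all $s_v$ positive and $\sum s_v^{-2}\le n/\sigma^2$. Let $(\xi_v)$ be the next vector. The event $\xi_v>s_v/2$ is possible only if $s_v<2\vartheta$, so it has probability at most $4\kappa\vartheta/(ns_v^2)$. Hence with probability at least $1/2$ it occurs for no $v$. Condition on this, so that $\E\xi_v\le2\kappa/n$. Put $s=s_v+6\kappa/n$. Since $(1-y)^{-2}\le1+6y$ on $[0,1/2]$,
\[
\E(s-\xi_v)^{-2}\le s^{-2}\Big(1+\frac{12\kappa}{ns}\Big)\le s_v^{-2}.
\]
So some outcome does not increase the sum.
\end{proof}

The following two lemmas allow some pairs of columns to lie in very few non-edges.

\begin{lemma}\label{bounded}
Let $K$ be a constant, $|U|\ge n$ and $e(B)\le Kn$. Let $Z_0$ be empty or a non-edge. If every pair of columns not contained in $Z_0$ lies in at least $n/K$ non-edges, then there is a full packing.
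\end{lemma}
\begin{proof}
We may assume that $F$ has an edge. Let $Z$ consist of $Z_0$ and the columns of degree greater than $cn$, so that $|Z|=O(1)$. Place $Z_0$ on an edge of $F$ and the rest of $Z$ greedily on other rows. Since each step excludes only $O(1)$ rows, we can ensure that the other edges of $F$ through two used rows have distinct, unused third rows. On each such third row, independently place a uniformly random column outside $Z$ that completes a non-edge. There are at least $n/(2K)$ choices for each.

A conflict must involve two random columns. So we get a packing with probability $1-O(1/n)$. The codegrees of the used pairs containing a random column have expected sum $O(1)$, and pairs inside $Z$ affect no uncovered row. Hence Lemma \ref{complete} applies to some outcome.
\end{proof}

\begin{lemma}\label{stars}
Let $|U|\ge n$, and let $Z\subseteq U$ have bounded size. Let $\mathcal P$ be a family of at most $c_1n$ disjoint pairs in $U\setminus Z$, each forming a non-edge with some column of $Z$, called its centre. Let $B'$ consist of the edges of $B$ that contain no member of $\mathcal P$. Suppose that, in $B'$, columns outside $Z$ have degree at most $c_1n$ and pairs in $Z$ have codegree at most $\sqrt n$. Then there is a full packing.
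\end{lemma}
\begin{proof}
Either there is a matching of at least $n/10$ pairs not covered by $F$, or $4n/5$ rows are pairwise covered and so have degree at least $n/10$. Place $Z$ on rows that span no edge, using rows of such degree in the second case. Each member of $\mathcal P$ will go on a pair of a matching of size at least $n/10$. In the first case this is the uncovered matching. In the second it is the link of the row of its centre. Then no edge of $B\setminus B'$ can occur in a conflict.

Place the members of $\mathcal P$ one at a time. At most $|Z|+2c_1n$ pairs of the matching meet used rows, and at most $2c_1n$ would create a conflict. So at least $n/12$ choices remain.

The counter of a row $v$ is $1/n$ times the sum of the $B'$-codegrees of the placed pairs whose rows form an edge with $v$, ignoring pairs in $Z$ and members of $\mathcal P$. A uniform choice increases it by at most $2c_1$, and by at most $48c_1/n$ on average. Lemma \ref{barrier} with $\sigma=c/4$ keeps all counters below $c/2$. Now apply Lemma \ref{complete} to $B'$.
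\end{proof}

\subsection{A packing theorem}

Fix a set $U_0$ of columns. If $vab\in F$, the {\em load} that the pair of cells $(a,w),(b,w')$ puts on the row $v$ is the proportion of $u\in U_0$ with $uww'\in B$. Loads from different pairs are added. The next lemma is the main technical step, and we prove it in Subsection 5.4.

\begin{lemma}\label{almost}
For every $K\ge1$ there is $\theta_0>0$ such that the following holds for all $\alpha,\eta>0$ and large $n$. Suppose that $n\le|U|\le Kn$, all degrees are at most $Kn$, and every pair of columns lies in at least $n/K$ non-edges. Let $U_0,U_1\subseteq U$ be disjoint, with $|U_0|\ge\alpha n$ and $|U_1|\le n$. Then there is a packing $M_0\cup M_1$ with the following properties.
\begin{itemize}
\item[(a)] $|M_0|\le\eta n$, and the pairs inside $M_0$ put load at most $\eta$ on each row.
\item[(b)] The columns of $M_1$ lie in $U_1$, and $|M_1|\ge(1-\eta)|U_1|$.
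\item[(c)] Let $V'$ be the set of rows not covered by $M_0$, and let $\ell(v)$ be the load on $v$ from the pairs of $M_0\cup M_1$ that meet $M_1$. For all $X\subseteq V'$,
\[
\sum_{v\in X}\ell(v)\le\eta|U_1|+\sqrt{|X||U_1|\Big(\eta+\frac{20K^2|U_1|}{\alpha^2n}\Big)}.
\]
\item[(d)] Suppose that all pairs meeting $U_0$ have codegree at most $\theta_0n$. Then, for all but $\eta n$ rows $v\in V'$, at least $e^{-K}|U_0|/4$ cells of $\{v\}\times U_0$ form no conflict with two cells of $M_0\cup M_1$.
\end{itemize}
\end{lemma}

\begin{theo}\label{packing}
Let $\delta>0$ and let $n$ be large. If every pair of columns lies in at least $\delta n$ non-edges and $|U|\ge n+\delta e(B)/n$, then there is a full packing.
\end{theo}
\begin{proof}
Let $1/K\ll1/K_1\ll\delta$. If $|U|>K_1n$, then a random set of $2n$ columns spans at most $8n^2/(\delta K_1^2)\le cn^2/3$ edges on average, and Lemma \ref{complete} applies with $M=\emptyset$. Otherwise delete the at most $3e(B)/(Kn)$ columns of degree greater than $Kn$. Now $|U|$ and all degrees are at most $Kn$, every pair lies in at least $2n/K$ non-edges, and $|U|\ge n+e(B)/(Kn)$. Choose
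\[
1/n\ll\eta\ll\alpha\ll\theta_2\ll\zeta\ll\xi\ll\theta_1\ll\sigma\ll1/K.
\]

{\em Case 1. $e(B)\le\xi n^2$.} Let $U_1$ be the set of columns of degree greater than $\theta_1n$, and let $U_0=U\setminus U_1$. Then $|U_1|\le3e(B)/(\theta_1n)\le3\xi n/\theta_1$. Apply Lemma \ref{almost} with $1/2$ in place of $\alpha$, and let $X=\{v\in V':\ell(v)>\sigma\}$. As $\sigma|X|\le\sum_X\ell(v)$, property (c) gives $\sum_X(1+\ell(v))\le\sqrt\xi\,|U_1|$. Put $\vartheta=2\theta_1$ and $\kappa=4K$.

{\em Case 2. $e(B)>\xi n^2$.} Form $U_0'$ by selecting each column independently with probability $2\alpha$. Delete from $U$ every column that has codegree greater than $\theta_2n$ with a column of $U_0'$. Also delete every column that lies in more than $\alpha^2n/\zeta$ edges whose other two columns are in $U_0'$. A column is deleted with probability at most $4\alpha K/\theta_2+4K\zeta$, whether or not it is selected. Let $U_0$ be what remains of $U_0'$. By the Markov and Chernoff inequalities, in some outcome
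\begin{itemize}
\item at most $\sqrt\zeta\,n$ columns are deleted, and $\alpha n\le|U_0|\le3\alpha Kn$;
\item each pair of codegree at most $\theta_2n$ forms an edge with at most $3\alpha\theta_2n$ columns of $U_0$.
\end{itemize}
At least $n$ columns remain outside $U_0$, and we let $U_1$ consist of $n$ of them. Apply Lemma \ref{almost}, and let $X$ be the set of exceptional rows in (d). By (c), $\sum_X(1+\ell(v))\le\eta^{1/3}n$. Put $\vartheta=3\theta_2$ and $\kappa=1/\zeta$.

\medskip
In both cases, a pair meeting $U_0$ forms an edge with at most $\vartheta|U_0|$ columns of $U_0$. Also, every column lies in at most $\kappa|U_0|^2/n$ edges whose other two columns are in $U_0$.

We now add cells of $V\times U_0$ one at a time, and call the set of added cells $M_2$. The counter of a row is the total load put on it by the pairs created in these steps. If a step offers a uniform choice among at least $\sigma|U_0|$ columns, then it increases each counter by at most $\vartheta$, and by at most $2\kappa/(\sigma n)$ on average. There will be at most $\sqrt\xi\,n$ steps in Case 1 and at most $7\eta^{1/3}n$ in Case 2. So Lemma \ref{barrier} keeps all counters below $2\sigma$, and at most $\sigma|U_0|$ columns of $U_0$ are ever used.

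First treat the rows $v\in X$ in turn. Remove the cell of $M_1$ in row $v$, if there is one. The proportion of cells in $\{v\}\times U_0$ that conflict with two cells of $M_0\cup M_2$ is at most $\eta+2\sigma$. The proportion that form more than $4(1+\ell(v))$ conflicts with the current packing is at most $1/4$. So at least $|U_0|/2$ unused columns have neither defect. Add the cell $(v,u)$ for one of them, and remove a cell of $M_1$ from each resulting conflict. Altogether at most $5\sum_X(1+\ell(v))$ cells of $M_1$ are removed.

In Case 2, at most $6\eta^{1/3}n$ rows are now uncovered, and they lie in $V'\setminus X$. By (d), each of them always has at least $(e^{-K}/4-3\sigma)|U_0|\ge\sigma|U_0|$ unused columns that create no conflict. So we can cover these rows one at a time.

In Case 1, the current packing $M$ has at most $n/2$ cells, and each uncovered row has load at most $4\sigma$. At most $(\eta+5\sqrt\xi)|U_1|\le e(B)/(Kn)$ columns of $U_1$ are unused, so at least $n-|M|$ columns of $U_0$ are unused. Lemma \ref{complete} finishes the proof.
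\end{proof}

\subsection{Lagrangian densities of linear $3$-graphs}

\begin{theo}\label{main}
There is $n_0$ such that every linear $3$-graph $F$ on $n\ge n_0$ vertices is strongly perfect. In particular, $\pi_\lambda(F)=(n-2)(n-3)/(n-1)^2$.
\end{theo}
\begin{proof}
Put $m=n-1$, and note that $6\lambda(K_m^3)=1-3/m+2/m^2$. Let $G$ be dense, with at least $n$ vertices and $q\le3/m-1.9/m^2$. We show that $F\subseteq G$.

Let $\epsilon_0$ be a small absolute constant. Implicit constants in $O(\cdot)$ will not depend on it. If two distinct vertices have $h\le\epsilon_0/100$, put $\epsilon=\epsilon_0$. Otherwise put $\epsilon=\epsilon_0/100$. Call $u,v$ {\em twins} if $h(u,v)\le\epsilon$, which includes the case $u=v$. Call them {\em near-twins} if $\epsilon<h(u,v)\le9\epsilon$. By (\ref{link}), the twins and near-twins of a vertex have total weight at most $4/m$. Let $y_v$ be the weight of the twins of $v$. For random vertices $a,b,d$, define
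\begin{align*}
\nu&=m^2\Pr[abd\notin G,\text{ and no two of $a,b,d$ are twins}],\\
g&=m^2\Pr[abd\in G,\text{ and $ab$ is the only pair of twins}].
\end{align*}
Given that $a,b$ are near-twins, the event defining $\nu$ has probability at least $1/2$. So $a,b$ are near-twins with probability at most $2\nu/m^2$.

Let $p_i$ be the probability that exactly $i$ pairs among $a,b,d$ are twins. Counting twin pairs, and pairs of twin pairs, gives $p_1+p_2=\sum_vx_v(3y_v-3y_v^2)$. If exactly two pairs are twins, then by Lemma \ref{metric} the third is a pair of near-twins. Hence $p_2\le24\nu/m^3$. Since $q\ge p_1+(\nu-3g)/m^2$, we obtain
\begin{equation}\label{mass}
\sum_vx_v(3y_v-3y_v^2)\le\frac3m-\frac{1.9+(1-24/m)\nu-3g}{m^2}.
\end{equation}
For $0<y\le4/m$, put
\[
\varphi(y)=m+\frac{m^2}{3-6/m}\Big(\frac3m-\frac3{m^2}-3y+3y^2\Big)=2m-m^2y+\frac{(my-1)^2}{1-2/m}.
\]
Then $\varphi(y)\le\min\{1/y,3m\}$.

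\medskip
We sample vertices as in the Caro--Wei argument \cite{AS}. Let $X_1,\dots,X_{m^2}$ be random vertices. {\em Keep} $X_i$ if it has no twin among the earlier samples and either $i\le10m$ or $y_{X_i}\ge1/(10m)$. Let $U$ be the set of kept vertices. Summing a geometric series gives $\Pr[v\in U]\ge(1-e^{-m/10})x_v\min\{1/y_v,3m\}$. So (\ref{mass}) yields
\begin{equation}\label{size}
\E|U|\ge\sum_vx_v\varphi(y_v)-o(1)\ge m-\frac25+\frac\nu4-2g.
\end{equation}
Moreover, for $j\le3$ and vertices $v_1,\dots,v_j$ no two of which are twins,
\begin{equation}\label{joint}
\Pr[v_1,\dots,v_j\in U]=O(m^jx_{v_1}\cdots x_{v_j}).
\end{equation}
To see this, sum over the indices at which these vertices are kept. If the largest index is $l>10m$, then that sample is kept with conditional probability at most $(1-1/(10m))^{l-O(1)}$.

\medskip
{\em Case 1. $g\le\nu/16+1/10$.} We change $U$ into a set $U^*$, by adding at most three fixed vertices and removing at most two, so that
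\begin{equation}\label{star}
\E|U^*|\ge m+\frac14+\frac\nu8.
\end{equation}

Suppose first that $\epsilon=\epsilon_0$. Fix distinct $u,w$ with $h(u,w)\le\epsilon/100$, and an edge $Z_0=uwz$ of $G$. Remove from $U$ the vertices $v$ with $h(v,v')\le\epsilon/100$ for some $v'\in Z_0$, and then add $Z_0$. By Lemma \ref{metric}, at most one vertex is removed for $u$ and $w$ together, and at most one for $z$. So $|U^*|\ge|U|+1$, and (\ref{star}) follows from (\ref{size}).

If $\epsilon\ne\epsilon_0$, then $y_v=x_v$ for all $v$, and $g=0$. Put $Z_0=\emptyset$. If some $w$ has $x_w<1/(10m)$, let $U^*=U\cup\{w\}$. This replaces the term $x_w\varphi(x_w)\le0.3$ in (\ref{size}) by $1$. Otherwise let $U^*=U$. Then $\E|U|\ge m+1-o(1)$, and we average this with (\ref{size}). Either way (\ref{star}) holds.

Let $B$ be the complement of $G[U^*]$. By (\ref{link}) and (\ref{joint}), $\E\,e(B)=O(m\nu+m)$. Every pair of $U^*$ not contained in $Z_0$ has $h>\epsilon/100$.

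Consider such a pair, made of added vertices or of samples with given indices, and condition on it. Expose the other samples with index at most $\epsilon m/1000$ in order. Each is kept and forms an edge of $G$ with the pair with conditional probability at least $\epsilon/200$. Let $\delta\ll\epsilon$. By the Chernoff bound and a union bound, with probability $1-e^{-\Omega(m)}$ every such pair lies in at least $2\delta n$ edges of $G[U^*]$. Since $|U^*|\le m^2+3$, it follows from (\ref{star}) that some outcome has this property and satisfies $|U^*|-m>2\delta e(B)/n$.

If $e(B)\le4n/\delta$, apply Lemma \ref{bounded}. Otherwise delete $Z_0$ and apply Theorem \ref{packing}.

\medskip
{\em Case 2. $g>\nu/16+1/10$.} Now $\epsilon=\epsilon_0$, $\nu=O(g)$ and $\E|U|\ge n-O(g)$. Put $k=\lfloor1/(4\epsilon)\rfloor$, and call $X_1,\dots,X_k$ {\em centres}. Independently for each $k<i\le c_1m$, give $X_i$ a {\em partner} $X_i'$. It equals each twin $u$ of $X_i$ with probability $mx_u/4$, and with the remaining probability there is no partner.

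We have $\Pr[X_i'=u]\le x_u$. So the proof of (\ref{joint}) applies to the set $W$ consisting of $U$ and all partners. It also applies after conditioning on boundedly many indices, for vertices that arise from other indices. Let $B'$ consist of the triples of $W$ that are not in $G$ and contain no two twins. Then $\E\,e(B')=O(m\nu)$.

A centre $X_j$ is {\em good} if, for all $l\le k$ with $l\ne j$, we have $h(X_j,X_l)>9\epsilon$ and the pair $X_jX_l$ has codegree at most $\sqrt n$ in $B'$. An index $i$ is {\em useful} if $X_i$ is kept and $X_iX_i'X_j\in G$ for some good centre $X_j$.

Fix $i$ and $j$. With probability $g/(4m)$, the triple $X_iX_i'X_j$ is an edge in which $X_iX_i'$ is the only pair of twins. Condition on such values of the three vertices.
\begin{itemize}
\item Another centre forms an edge with $X_iX_i'$ with probability at most $k\epsilon\le1/4$.
\item $X_i$ fails to be kept with probability at most $4c_1$.
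\item By (\ref{link}), each pair $X_jX_l$ has expected codegree $O(1)$ in $B'$. So $X_j$ is good with probability $1-o(1)$.
\end{itemize}
Thus, with probability at least $g/(8m)$, the index $i$ is useful and $X_j$ is the only centre forming an edge with $X_iX_i'$. These events are disjoint for different $j$. So the expected number of useful indices is at least $c_1kg/10$.

Take $U$ together with the partners of the useful indices. For each pair of near-twins in $U$, delete the later sample and its partner. By (\ref{joint}), this deletes $O(\nu)$ vertices on average, and it deletes no good centre. By Lemma \ref{metric}, the remaining vertices that arise from different indices are not twins, and in particular are distinct. Next delete all vertices of degree greater than $c_1n$ in $B'$, except good centres. This deletes $O(\nu)$ vertices on average.

The expected number of vertices left is at least $n-O(g)+c_1kg/10$, which is at least $n$ when $\epsilon_0$ is small. Take an outcome with at least $n$ vertices left. Lemma \ref{stars} applies, with $Z$ the set of good centres and $\mathcal P$ the family of surviving pairs $X_iX_i'$.
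\end{proof}

\subsection{Proof of Lemma \ref{almost}}

Fix an odd $k_0$ such that $\sum_{j\le k_0}(-y)^j/j!$ is within $e^{-K}/8$ of $e^{-y}$ on $[0,K]$. Choose $\theta_0\ll1/k_0,1/K$. We may assume that $\eta\le e^{-K}/16$. Choose
\[
1/n\ll\theta\ll1/D\ll\beta\ll\eta,\alpha,\theta_0,
\]
with $D$ an integer. Unless we say otherwise, implicit constants may depend on all these parameters except $n$.

A pair of columns in $U_1$ is {\em heavy} if its codegree exceeds $\theta n$. The heavy pairs form a graph $H$ of maximum degree at most $2K/\theta$. We also call a pair of cells heavy if its columns are. A conflict is {\em light} if its columns lie in $U_1$ and include no heavy pair. We avoid conflicts through heavy pairs by placing a few columns in advance, and we avoid light conflicts by a random selection.

\medskip
{\em Step 1. Labels.} Colour each pair of rows by the third vertex of the edge of $F$ containing it, or by a colour of its own if there is no such edge. Since $F$ is linear, pairs that share a row get different colours. Independently, with probability $\gamma=(\log n)^{-2}$, give each colour a {\em label}, which is a uniformly random column.

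For $uw\in H$, let $\rho_{uw}\ge\gamma/K^2$ be the probability that a given colour has a label $z$ with $uwz$ a non-edge. Put $\omega_{uw}(a,b)=1/\rho_{uw}$ if the colour of $ab$ has such a label. Put $\omega_{uw}(a,b)=0$ otherwise, and also when $a=b$. Call the labelling {\em typical} if
\begin{equation}\label{typical}
\sum_{a\in V}\prod_{i\le j}\omega_{e_i}(a,b_i)=(1\pm n^{-1/3})n
\end{equation}
for all $j\le2KD/\theta$, all $e_1,\dots,e_j\in H$ and all distinct rows $b_1,\dots,b_j$. The sum has mean $n-j$. It depends on at most $jn$ colours, each of which changes it by at most $n^{o(1)}$. By the bounded differences inequality, the labelling is typical with probability at least $1-e^{-n^{1/4}}$.

\medskip
{\em Step 2. Candidates.} Give each column of $U_1$ exactly $D$ {\em slots}. A {\em candidate} is a slot together with a row, and we regard it as a cell. Split $U_1$ into $O(1)$ classes that are independent in $H$, and treat the classes in order. The {\em parents} of a slot of $u$ are the slots of the $H$-neighbours of $u$ in earlier classes.

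Suppose that the labelling is typical and that the parents have received distinct rows $b_i$, in columns $w_i$. Then the slot receives the row $a$ with probability proportional to $\prod_i\omega_{uw_i}(a,b_i)$. Otherwise it receives a uniform row. Let $M^*$ be the resulting set of candidates. Each choice takes any given value with conditional probability at most $n^{-1+o(1)}$, so every bounded set $A$ satisfies
\begin{equation}\label{crude}
\Pr[A\subseteq M^*]\le n^{-|A|+o(1)}.
\end{equation}

A set of candidates with distinct slots is {\em separated} if any two of them in the same row have columns at distance greater than $2$ in $H$. It is {\em generic} if, in addition, its heavy pairs lie on pairs of rows with different colours. For a bounded separated set $A$ and a typical labelling, we claim that
\begin{equation}\label{quenched}
\Pr[A\subseteq M^*\mid\text{labels}]=n^{-|A|}\Big((1+o(1))\prod\omega+o(1)\Big),
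\end{equation}
where the product is over the heavy pairs of $A$.

Indeed, the slots of $A$ have $O(1)$ further ancestors. The outcomes in which such an ancestor shares a row with another of these slots contribute at most $n^{-|A|-1+o(1)}$. In the other outcomes, the $H$-neighbours of each slot have distinct rows. So, by (\ref{typical}), an assignment of rows to all $l$ slots has probability $(1+o(1))n^{-l}\prod\omega$, with the product over all their heavy pairs. Summing out the further ancestors one at a time by (\ref{typical}) proves (\ref{quenched}).

Labels of different colours are independent, and each $\omega$ has mean $1$. Therefore
\begin{equation}\label{annealed}
\Pr[A\subseteq M^*]=(1+o(1))n^{-|A|}\qquad\text{for bounded generic }A.
\end{equation}

\medskip
{\em Step 3. Selection.} Put $\Lambda=K/\beta$. Discard the candidates of $M^*$ that lie in more than $\Lambda D^2$ light conflicts or in a row with more than $(1+\beta)D$ candidates. Let $I$ be the bipartite incidence graph between the remaining candidates and the {\em constraints}, which are the rows, the columns and the light conflicts among these candidates. Its degrees are bounded independently of $\theta$. Split the candidates into $T$ rounds, with $T$ independent of $\theta$, so that no two in one round share a constraint. Then discard the candidates on cycles of $I$ of length at most $10T$.

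Go through the rounds in order, with $p=(1-2\beta)/D$. A candidate $x$ is {\em free} if it shares no row or column with an accepted candidate and forms no light conflict with two of them. Let $s_x$ be the probability, given $M^*$, that $x$ is free at its turn. If it is free, accept it with probability $p/s_x$. This way of equalizing probabilities on a tree comes from online edge colouring; see \cite{KLSST}.

We check by induction that $s_x\ge p$, so that $x$ is accepted with probability exactly $p$. Whether $x$ is accepted depends only on the coins of candidates within distance $2T$, and this neighbourhood is a tree. The earlier candidates in the row of $x$, those in its column, and each member of a pair of earlier candidates conflicting with $x$ depend on disjoint branches of the tree. Acceptances within a row or a column are mutually exclusive. Hence
\[
s_x\ge\big(1-(1+\beta)Dp\big)(1-Dp)(1-p^2)^{\Lambda D^2}\ge\beta^2e^{-2\Lambda}\ge p.
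\]
Let $M'$ be the set of cells of the accepted candidates.

\medskip
{\em Step 4. The distribution of $M'$.} Call a set of cells in $V\times U_1$ {\em admissible} if its rows are distinct, its columns are distinct, it contains no conflict, and its heavy pairs have different colours. We show that
\begin{equation}\label{uniform}
\Pr[S\subseteq M']=(1\pm\sqrt\beta)n^{-|S|}\qquad\text{for admissible $S$ with }|S|\le4k_0.
\end{equation}
Choose a slot for each cell of $S$, and condition on $S\subseteq M^*$. Starting from $A=S$, consider four kinds of {\em move} that enlarge $A$:
\begin{itemize}
\item[(R)] add a candidate in the row of a member of $A$;
\item[(C)] add a candidate in the column of a member of $A$;
\item[(K)] add two candidates that form a light conflict with a member of $A$;
\item[(K$'$)] add a candidate that forms a light conflict with two members of $A$.
\end{itemize}
A move that adds $i$ candidates has {\em weight} $n^{-i}$. The moves of kinds R, C and K at a given member have total weights at most $D$, $D$ and $KD^2$. A move is {\em regular} if it is of kind R, C or K, keeps $A$ generic, and uses no row or column of $A$ other than the one prescribed in R or C.

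Let $A$ be bounded and generic. The irregular moves are as follows.
\begin{itemize}
\item A move R is irregular only if its column is within $H$-distance $2$ of a column of $A$. A move C is irregular only for $O(1)$ choices of row. These moves have total weight $O(1/n)$.
\item The moves K in which both new columns are within $H$-distance $1$ of columns of $A$ have total weight $O(1/n)$. For any other choice of columns, at most one new candidate creates heavy pairs. Then only $O(1)$ choices of rows reuse a row or repeat a colour, which again has total weight $O(1/n)$. The other irregular moves K keep $A$ generic and reuse a column. As light conflicts contain no heavy pair, they have total weight at most $|A|^2D^2\theta$.
\item The moves K$'$ have total weight at most $|A|^2D\theta$. Those that do not keep $A$ generic use a column within $H$-distance $2$ of $A$, so they have total weight $O(1/n)$.
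\end{itemize}
Let $k_1\ge D$ be a large constant independent of $\theta$. Let $\mathcal B$ be the event that $M^*$ contains a sequence of at most $k_1$ moves that includes an irregular move. Sum over such sequences up to their first irregular move, using (\ref{annealed}) for generic sets and (\ref{crude}) for the others. The conditional probability of $\mathcal B$ is then at most $C\theta+o(1)$, with $C$ independent of $\theta$. So it is at most $\beta p^{|S|}$.

Suppose that $\mathcal B$ fails and that all of $S$ is present in $I$. By moves inside $I$, enlarge $S$ to a set $A$ that contains every candidate within distance $10T$ of $S$. This takes at most $k_1$ moves, and all of them are regular. So $A$, its rows, its columns and the conflicts used in the moves form a forest, with one member of $S$ in each component.

There is no other light conflict $Q\subseteq A$. To see this, consider the move that completes $Q$. If it adds one member of $Q$, then a move K$'$ was available instead. If it adds two members $y,z$, then they conflict with two earlier candidates $x,x'$. These share a row, since $F$ is linear. Say $x'$ was added later than $x$. Omit the move that added $x'$ and the moves descending from it, attach $y,z$ to $x$, and then add $x'$ by a move K$'$. In both cases $\mathcal B$ would hold.

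Hence no member of $S$ lies on a short cycle of $I$, and the members are at distance greater than $4T$ from each other. They are therefore accepted independently, each with probability $p$.

It remains to bound the probability that $\mathcal B$ fails and a given $x\in S$ is absent from $I$. The expected number of regular moves K at $x$ is at most $2KD^2$. So $x$ lies in too many conflicts with probability at most $2\beta$. Let $j=\lfloor\beta D/2\rfloor$. The expected number of sequences of $j$ regular moves R in the row of $x$ is at most $2D^j$. An overfull row gives at least $((1+\beta/3)D)^j$ of them, so it occurs with probability at most $\beta$.

Thus $S$ is accepted with conditional probability $(1\pm4|S|\beta)p^{|S|}$. Summing over the $D^{|S|}$ choices of slots and using (\ref{annealed}) proves (\ref{uniform}).

\medskip
{\em Step 5. The sets $M_0$ and $M_1$.} Each labelled row gives a {\em label cell}. Such a row is {\em void} if its label equals the label of another row, or has codegree greater than $n/\log n$ with the label of another row, or if its cell lies in a conflict of label cells. Given its label, a row is void with probability $O(\gamma\log n)=o(1)$. Let $M_0$ consist of the label cells of the non-void rows.

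The load from $M_0$ on a row $v$ is bounded by a sum of independent variables, one for each edge at $v$. These are at most $1/(\alpha\log n)$ and have total mean $O(\gamma^2)$. By the Chernoff bound, the load exceeds $\eta$ with probability $o(1/n)$. So (a) holds with probability $1-o(1)$.

Obtain $M_1$ from $M'$ by removing each candidate $x$ for which one of the following holds.
\begin{itemize}
\item[(i)] It shares a row or a column with a label cell.
\item[(ii)] It lies in a conflict with two label cells, or with one label cell and a candidate of $M^*$ that does not form a heavy pair with $x$.
\item[(iii)] It forms a heavy pair with a candidate of $M^*$, and either $\omega=0$ on this pair or the colour of the pair is a void row.
\end{itemize}
Fix a slot, apply (\ref{quenched}) to sets of one or two candidates, and average over the labels. By the degree bound, (i) and (ii) have probability $O(\gamma)+o(1)$. In (iii), the case $\omega=0$ has probability $o(1)$, by (\ref{quenched}) together with (\ref{crude}) for coinciding rows. The case of a void colour has probability $O(\frac1n\sum_v\E[\omega\,1_{v\text{ void}}])+o(1)=o(1)$, where $\omega$ is evaluated on a pair of colour $v$. With (\ref{uniform}), this gives $\E(|U_1|-|M_1|)\le2\sqrt\beta\,|U_1|$.

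If a heavy pair of $M_1$ lies on an edge of $F$, then the third row of that edge is covered by $M_0$, and its label completes a non-edge. Hence $M_0\cup M_1$ is a packing, and heavy pairs of $M_1$ put no load on $V'$. Write $\ell=\ell_1+\ell_2$, where $\ell_1$ comes from pairs inside $M_1$ and $\ell_2$ from pairs with one cell in $M_0$. Then
\[
\E\sum_v\ell_2(v)\le\sum_{w\in U_1}\frac{\gamma n}{|U|}\cdot\frac{2Kn}{|U_0|}=o(|U_1|).
\]

\medskip
{\em Step 6. Loads and free columns.} Fix a row $v$, and put $\tau=2\deg_F(v)/n^2\le1/n$. For $u\in U_0$, let $L_u$ be the graph of non-heavy pairs $ww'\subseteq U_1$ with $uww'\in B$. Let $N_u$ be the number of edges $vab\in F$ such that $M'$ maps $ab$ to an edge of $L_u$. Let $m_j(u)$ be the number of ordered matchings of size $j$ in $L_u$. For $j\le k_0$, put
\[
Y_j=\frac1{|U_0|}\sum_uN_u(N_u-1)\cdots(N_u-j+1),\qquad \bar y_j=\frac1{|U_0|}\sum_u\tau^jm_j(u).
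\]
Then $\bar y_j\le K^j$ and $\bar y_1\le K|U_1|/(\alpha n)$. Also $\ell_1(v)\le Y_1$ when $v\in V'$.

The sets of cells counted by $Y_j$ and $Y_j^2$ can be built two cells at a time, by choosing an edge of some $L_u$ and an oriented edge of $F$ at $v$. There are at most $Kn^2$ choices each time. The first choice is always admissible, and later only $O(n)$ choices destroy admissibility. Indeed, only $O(1)$ edges of $L_u$ have both ends $H$-adjacent to earlier columns, and for each other edge only $O(1)$ choices of rows repeat a colour or create a conflict. By (\ref{crude}), inadmissible sets therefore contribute $o(\bar y_1)$.

Some terms of $Y_j^2$ use one edge of $F$ for both $u$ and $u'$. The average of $\tau|L_u\cap L_{u'}|$ over $u,u'\in U_0$ is at most $\bar y_1\theta/\alpha$, so these terms contribute at most $\beta\bar y_1/2$. Now (\ref{uniform}) gives
\begin{equation}\label{moments}
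\E Y_j\ge(1-\sqrt\beta)\bar y_j-o(1),\qquad\E Y_j^2\le(1+\sqrt\beta)\bar y_j^2+\beta\bar y_1.
\end{equation}
In particular,
\[
\E\sum_{v\in V'}\ell_1(v)^2\le|U_1|\Big(\frac{2K^2|U_1|}{\alpha^2n}+\frac{\beta K}\alpha\Big).
\]

Assume the hypothesis of (d). Then $L_u$ has maximum degree at most $\theta_0n$. So $\tau^jm_j(u)$ is within $2j^2K^j\theta_0$ of $(\tau|L_u|)^j$, and $\tau|L_u|\le K$. By (\ref{moments}) and Chebyshev's inequality, with probability at least $1-\eta/100$ every $Y_j$ is within $\theta_0$ of $\bar y_j$. In that event, Bonferroni's inequality shows that the proportion of $u$ with $N_u=0$ is at least
\[
\sum_{j=0}^{k_0}\frac{(-1)^jY_j}{j!}\ge\frac{e^{-K}}2.
\]
If moreover $v\in V'$, $\ell_2(v)\le e^{-K}/8$ and (a) holds, then $v$ is not exceptional in (d).

Finally, consider the four quantities $|U_1|-|M_1|$, $\sum\ell_1(v)^2$, $\sum\ell_2(v)$ and the number of rows for which the above event fails. By Markov's inequality, there is an outcome in which (a) holds and each of them is at most ten times its mean. This gives (b) and (d), and (c) follows from the Cauchy--Schwarz inequality. \qed

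\section{Tur\'an numbers of the extensions}

Let $T_m^r(N)$ be the complete $m$-partite $r$-graph on $N$ vertices with parts as equal as possible, and let $t_m^r(N)$ be its number of edges. An edge is {\em pendant} if at least $r-1$ of its vertices have degree one. The following lemma is stated in \cite[Lemma 4.7]{WP} and rests on the work of Brandt, Irwin and Jiang \cite{BIJ} and of Norin and Yepremyan \cite{NY}.

\begin{lemma}[\cite{BIJ,NY,WP}]\label{stab}
Let $F$ be a perfect $r$-graph on $m+1$ vertices with a pendant edge. Suppose that there is $\epsilon>0$ such that $\lambda(G)\le\lambda(K_m^r)-\epsilon$ whenever $G$ contains neither $F$ nor $K_m^r$. Then, for large $N$, the unique largest $H^F$-free $r$-graph on $N$ vertices is $T_m^r(N)$.
\end{lemma}

\begin{theo}
Let $F$ be an $r$-graph on $n$ vertices as in Theorem \ref{paths}, \ref{degree} or \ref{main}. Then $\pi(H^F)=r!\lambda(K_{n-1}^r)$. If $F$ has a pendant edge, then $ex(N,H^F)=t_{n-1}^r(N)$ for large $N$, and $T_{n-1}^r(N)$ is the only extremal $r$-graph.
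\end{theo}
\begin{proof}
Combine Fact \ref{strong} with Proposition \ref{transfer} and Lemma \ref{stab}.
\end{proof}

In particular, $ex(N,H^{P_t})=t_{2t}^3(N)$ for every $t\ge2$ and large $N$. A Steiner triple system is its own extension, so every such system on $n\ge n_0$ points has Tur\'an density $(n-2)(n-3)/(n-1)^2$. This also shows that large $3$-graphs covering pairs can be perfect, which answers a question in \cite{YP2}.

\section{Remark}

Theorem \ref{degree} is best possible apart from $c_r$. Let $k=\lceil n^{1/(r-1)}\rceil$, and let $F$ be $K_{(r-1)k+1}^r$ together with isolated vertices, on $n$ vertices in all. Its maximum degree is $O(n)$. Take $k$ large equal parts and all $r$-sets that do not lie inside one part. This $r$-graph is $F$-free, so $\pi_\lambda(F)\ge1-k^{1-r}\ge1-1/n>r!\lambda(K_{n-1}^r)$.

Theorem \ref{main} needs $n$ to be large. The Fano plane is not $2$-colourable, so its Lagrangian density is at least $3/4$, while $3!\lambda(K_6^3)=5/9$. We have not computed a value of $n_0$.

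For $r\ge4$, Conjecture \ref{conj} remains open for linear $r$-graphs with maximum degree between $c_rn$ and $(n-1)/(r-1)$. The main obstacle to our method is in the proof of Theorem \ref{packing}. For $r=3$, the expected load that a new cell puts on a row is controlled by the degree of a single column. For larger $r$ it depends on the codegrees of sets that have already been placed.

\end{document}
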